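\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{subsec}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
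\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Dyn}{Dyn}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Orders of outer automorphisms]{Orders of outer automorphisms\\ of groups of type $\EE_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple group over a field $k$ of characteristic 0.
Garibaldi and Petersson asked whether a symmetry of the Dynkin diagram that lifts to a $k$-automorphism of $G$
has a lift of the same order.
We answer this question in the remaining type ${}^2\EE_6$.
We show that a group of this type can have outer $k$-automorphisms, all of them of infinite order.
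Such groups exist over $\Q(t)$, $\Q_p(t)$, and $\C(x,y,z)$,
and we determine all finitely generated extensions of $\Q$, $\Q_p$, and $\C$ over which they exist.
If $k$ contains all roots of unity, then the least order of an outer $k$-automorphism is $2$, $4$, or $\infty$,
and over $\C(x,y,z)$ each of these values occurs.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

Let $k$ be a field, and let $G$ be an absolutely simple $k$-group, either adjoint or simply connected.
The $k$-automorphisms of $G$ act on the Dynkin diagram $\Dyn(G)$, which gives a homomorphism
\[\alpha\colon \Aut(G)(k)\to\Aut(\Dyn(G))(k).\]
A $k$-automorphism $\theta$ of $G$ is called {\em inner} if $\alpha(\theta)=1$, and {\em outer} otherwise.
Every element of the image of $\alpha$ fixes the Tits class of $G$; see Garibaldi \cite[Theorem 11]{Garibaldi}.
We are concerned with the following question.

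\begin{question}[Garibaldi and Petersson {\cite[Question 1.1.3]{GP}}]\label{q:GP}
Let $\pi$ be an element of the image of $\alpha$.
Is there $\theta\in\Aut(G)(k)$ of the same order as $\pi$ such that $\alpha(\theta)=\pi$?
\end{question}

The answer is affirmative for groups of inner type; see \cite{Garibaldi} and \cite[Section 1.1]{GP}.
For classical groups of outer type in characteristic different from 2,
Qu\'eguiner-Mathieu and Tignol \cite{QMT} showed that it is affirmative in types ${}^2\AAA_{2n}$ and ${}^2\AAA_5$
and gave counterexamples in the other types.
In type ${}^3\DD_4$ a counterexample is obtained by combining the results of Knus and Tignol \cite{KT} and of \cite{GP}.
In type ${}^6\DD_4$ the target of $\alpha$ is trivial.
This leaves type ${}^2\EE_6$.

In the rest of the article $k$ has characteristic 0 and $G$ is of type $\EE_6$, so the target of $\alpha$ has order 2.
If $G$ has an outer $k$-automorphism, we denote by $m(G)$ the least order of such an automorphism.
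Thus $m(G)$ is an even integer or $\infty$, and Question \ref{q:GP} asks whether $m(G)=2$.

\begin{example}\label{ex:qs}
Let $G$ be the quasi-split group of type ${}^2\EE_6$ associated with a quadratic extension of $k$.
The nontrivial automorphism preserving a pinning is defined over $k$, whence $m(G)=2$.
\end{example}

\begin{definition}\label{d:suitable}
A field $\kappa$ of characteristic 0 is {\em suitable} if it contains a primitive 24th root of unity
and elements $a,b\in\kappa^\times$ such that the symbol algebras $(a,b)_2$ and $(a,b)_3$, of degrees 2 and 3, are division algebras.
A discrete valuation of $k$ is {\em suitable} if its residue field is suitable.
\end{definition}

\begin{theorem}\label{t:main}
Let $k$ be a field of characteristic 0 with two inequivalent suitable valuations.
Then there exists a $k$-group $G$ of type ${}^2\EE_6$ such that:
\begin{enumerate}
\item[\rm(i)] $G$ has an outer $k$-automorphism;
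\item[\rm(ii)] $G$ has no outer $k$-automorphism of finite order.
\end{enumerate}
If $k$ contains all roots of unity, then $G$ can be chosen so that, in addition, the group $\Aut(G)(k)$ is torsion-free.
\end{theorem}

So Question \ref{q:GP} has a negative answer in type ${}^2\EE_6$,
even if one asks only for a lift of some finite order.
For finitely generated fields we obtain a sharp statement.

\begin{corollary}\label{c:fg}
Let $k_0$ be one of the fields $\Q$, $\Q_p$, $\C$.
Set $d_0=1$ in the first two cases and $d_0=3$ in the third.
Let $k$ be a finitely generated extension of $k_0$ of transcendence degree $d$.
\begin{enumerate}
\item[\rm(i)] If $d\ge d_0$, then there exists a $k$-group $G$ of type ${}^2\EE_6$ with $m(G)=\infty$.
\item[\rm(ii)] If $d<d_0$, then $m(G)=2$ for every $k$-group $G$ of type $\EE_6$ having an outer $k$-automorphism.
\end{enumerate}
\end{corollary}

Part (ii) is a routine consequence of known theorems on Galois cohomology; see Section \ref{s:small}.
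When $k$ contains all roots of unity, we can list the possible values of $m(G)$.

\begin{theorem}\label{t:values}
Let $k$ be a field of characteristic 0 containing all roots of unity.
\begin{enumerate}
\item[\rm(i)] If a $k$-group $G$ of type $\EE_6$ has an outer $k$-automorphism, then $m(G)\in\{2,4,\infty\}$.
\item[\rm(ii)] If $k$ has two inequivalent suitable valuations, for example, if $k=\C(x,y,z)$,
then each of these three values is attained by a $k$-group of type ${}^2\EE_6$.
\end{enumerate}
\end{theorem}

\begin{remark}
Conjecture 1.1.2 of \cite{GP} predicts that a group of type ${}^2\EE_6$ with trivial Tits class has an outer $k$-automorphism.
We do not settle this conjecture.
The groups of Theorem \ref{t:main} have trivial Tits class,
so the conjecture cannot be proved by constructing automorphisms of finite order.
\end{remark}

To prove Theorem \ref{t:main} we prescribe $G$ over two completions of $k$.
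Over the first one, $G$ has no outer involution.
Over the second one, $G$ has no inner involution.
Together these two properties exclude outer automorphisms of finite order.
The point is then to realize both local forms by a single $k$-group that still has an outer automorphism.
For this we reduce each local form to the centralizer of a regular outer element.
These centralizers are groups of multiplicative type, and we can arrange that they split over cyclic extensions,
which is enough for weak approximation.

\begin{remark}
The local forms are loop forms in the sense of Gille and Pianzola \cite{GiP},
attached to two known finite abelian groups of automorphisms of the Lie algebra of type $\EE_6$.
The first group is $(\Z/4)^3$.
It comes from the classification of fine gradings by Draper and Viruel \cite{DV},
where it stands out by containing outer automorphisms but no outer involution.
The second group is the product of $\Z/2$ with the Jordan subgroup $(\Z/3)^3$ of $\FF_4$ found by Alekseevskii \cite{Alekseevskii}.
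Loop torsors under finite abelian groups are a standard source of obstructions; see Reichstein and Youssin \cite{RY}.
The idea of playing the primes 2 and 3 against each other is present in the example of \cite{KT} in type ${}^3\DD_4$.
\end{remark}

The article is organized as follows.
In Section \ref{s:split} we recall what we need about outer automorphisms of the split Lie algebra,
and in Section \ref{s:finite} we prove Theorem \ref{t:values}(i).
In Sections \ref{s:residue}--\ref{s:Laurent} we construct the two local forms and study their automorphisms of finite order.
In Section \ref{s:approx} we prove the approximation theorem.
In Section \ref{s:proofs} we deduce Theorem \ref{t:main}, Theorem \ref{t:values}(ii), and Corollary \ref{c:fg}(i).
In Section \ref{s:small} we prove Corollary \ref{c:fg}(ii).

\medskip
\noindent
{\em Notation and conventions.}

All fields have characteristic 0.
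For a field $F$ we write $\overline F$ for an algebraic closure and $\Gamma_F$ for $\Gal(\overline F/F)$.

By $\ve_n$ we denote a primitive $n$-th root of unity.
If $\ve_n\in F$ and $c\in F^\times$, then $\chi_{n,c}\colon\Gamma_F\to\Z/n$ is the Kummer character,
defined by $\gamma(c^{1/n})=\ve_n^{\chi_{n,c}(\gamma)}c^{1/n}$.

For a central simple algebra $D$ we write $\ssl_1(D)$ for the Lie algebra of its elements of reduced trace 0.

\section{Outer automorphisms of the split Lie algebra}\label{s:split}

\begin{subsec}\label{ss:twist}
Let $\g$ be the split simple Lie algebra of type $\EE_6$ over $\Q$; we use the same letter for its base changes.
Set $A=\Aut(\g)$.
We have $A=A^\circ\rtimes\langle\vt\rangle$,
where $A^\circ$ is the split adjoint group and $\vt$ is the involution preserving a pinning.
We write $X=A^\circ\vt$ for the non-identity component.

In characteristic 0, an adjoint or simply connected semisimple group has the same automorphism group as its Lie algebra.
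Therefore we work with forms of $\g$.
For a cocycle $\varphi\colon\Gamma_F\to A(\overline F)$ we set
\[ {}_\varphi\g=\{w\in\g\otimes\overline F\ |\ \varphi(\gamma)(\gamma(w))=w\ \text{ for all }\gamma\in\Gamma_F\}.\]
This $F$-form of $\g$ is of type ${}^2\EE_6$ if and only if $\varphi$ takes a value in $X$.
If $\theta\in A(F)$ commutes with all values of $\varphi$,
then $\theta$ induces an $F$-automorphism of ${}_\varphi\g$ of the same order, which is outer if $\theta\in X(F)$.
\end{subsec}

\begin{lemma}[well-known]\label{l:connected}
Let $\theta\in X(\overline F)$ be a semisimple element, and let $Z$ be its centralizer in $A^\circ$.
Then $Z$ is a connected reductive group with Lie algebra $\g^\theta$, and the centralizer of $\theta$ in $A$ is $Z\cup Z\theta$.
\end{lemma}

\begin{proof}
Let $\widetilde A$ be the simply connected cover of $A^\circ$.
By Steinberg \cite[Theorem 8.1]{Steinberg}, the group $\widetilde A^\theta$ is connected and reductive.
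The center of $\widetilde A$ has order 3, and $\theta$ acts on it by inversion.
Let $g\in\widetilde A$ be a lift of an element of $Z$, so that $\theta(g)=gc$ with $c$ central.
Then $\theta(gc^{-1})=gc^2=gc^{-1}$.
Thus $\widetilde A^\theta\to Z$ is surjective, which proves the first assertion.
The second one holds because $A/A^\circ$ has order 2.
\end{proof}

\begin{subsec}\label{ss:Kac}
We recall Kac's description of the outer automorphisms of finite order.
The affine diagram $\EE_6^{(2)}$ is
\[ \alpha_0 - \alpha_1 - \alpha_2 \Leftarrow \alpha_3 - \alpha_4,
\qquad\text{with labels }(a_0,\dots,a_4)=(1,2,3,2,1).\]
Here $\langle\alpha_3,\alpha_2^\vee\rangle=-2$ and $\langle\alpha_2,\alpha_3^\vee\rangle=-1$.
Let $\h_0$ be the $\vt$-fixed part of the Cartan subalgebra of the pinning.
To the nodes there correspond $\h_0$-weight vectors $E_j,F_j\in\g$ of weights $\pm\alpha_j$,
and $E_0,\dots,E_4$ generate $\g$; see \cite[Section 8.3]{Kac}.

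Let $s=(s_0,\dots,s_4)$ be a sequence of relatively prime nonnegative integers, and set $n=2\sum a_js_j$.
There is an outer automorphism $\sigma_s$ of order $n$, defined over $\Q(\ve_n)$, which is trivial on $\h_0$ and satisfies
\[\sigma_s(E_j)=\ve_n^{s_j}E_j,\qquad \sigma_s(F_j)=\ve_n^{-s_j}F_j.\]
Since the $E_j$ generate $\g$, the automorphisms $\sigma_s$ commute with each other.
We write $\sigma_j$ for $\sigma_s$ when $s_j=1$ and the other coordinates are 0.
The orders of $\sigma_0,\dots,\sigma_4$ are $2,4,6,4,2$.
\end{subsec}

\begin{proposition}[Kac {\cite[Theorem 8.6 and Proposition 8.6]{Kac}}]\label{p:Kac}\
\begin{enumerate}
\item[\rm(i)] Every element of finite order of $X(\overline F)$ is conjugate in $A(\overline F)$ to some $\sigma_s$.
\item[\rm(ii)] The Lie algebra $\g^{\sigma_s}$ is generated by $\h_0$ and by the $E_j,F_j$ with $s_j=0$.
\item[\rm(iii)] The Lie algebra $\g^{\sigma_j}$ is semisimple, and its Dynkin diagram is obtained by deleting the node $\alpha_j$.
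The $\ve_{2a_j}$-eigenspace of $\sigma_j$ is an irreducible $\g^{\sigma_j}$-module with lowest weight vector $E_j$.
\end{enumerate}
\end{proposition}

\section{Outer automorphisms of finite order}\label{s:finite}

\begin{theorem}\label{t:2or4}
Let $k$ be a field containing all roots of unity, and let $L$ be a $k$-form of $\g$.
If $L$ has an outer $k$-automorphism of finite order, then it has one of order $2$ or $4$.
\end{theorem}

\begin{proof}
Let $\theta$ be an outer $k$-automorphism of $L$ of finite order.
By Proposition \ref{p:Kac}(i) there is an isomorphism $f\colon\g\otimes\overline k\to L\otimes\overline k$
with $\theta=f\sigma_sf^{-1}$ for some $s$.
Both $\theta$ and $\sigma_s$ are defined over $k$.
Hence the cocycle $\varphi(\gamma)=f^{-1}\circ{}^\gamma\! f$, which defines $L$, takes values in the centralizer of $\sigma_s$.
By Lemma \ref{l:connected} this centralizer is $Z\cup Z\sigma_s$, where $Z$ is connected with Lie algebra $\g^{\sigma_s}$.

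Choose $j$ with $s_j\ne0$.
By Proposition \ref{p:Kac}(ii), $\sigma_j$ is trivial on $\g^{\sigma_s}$, so it centralizes $Z$.
It also commutes with $\sigma_s$.
By \ref{ss:twist}, $\sigma_j$ induces an outer $k$-automorphism of $L$ of order $2$, $4$, or $6$.
In the last case its cube is an outer involution.
\end{proof}

This proves Theorem \ref{t:values}(i).

\section{Two forms over a suitable field}\label{s:residue}

In this section and the next one, $\kappa$ is a suitable field, and $a,b\in\kappa^\times$ are as in Definition \ref{d:suitable}.

\begin{subsec}\label{ss:cases}
We treat two cases in parallel.
In Case I we set $b_0=\sigma_3$, $n=4$, $r=4$.
In Case II we set $b_0=\sigma_2$, $n=6$, $r=3$.
Thus $b_0\in X(\kappa)$ has order $n$.
Let $\g_j$ denote the $\ve_n^j$-eigenspace of $b_0$.
By Proposition \ref{p:Kac}(iii) we have $\g_0=\ssl(V)\oplus\ssl(U)$, where
\[
\begin{array}{llll}
\text{Case I:}  & \dim V=4, & \dim U=2, & \g_1\simeq S^2V\otimes U;\\[2pt]
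\text{Case II:} & \dim V=3, & \dim U=3, & \g_1\simeq V\otimes U.
\end{array}
\]
Let $Z$ be the centralizer of $b_0$ in $A^\circ$.
By Lemma \ref{l:connected} we have a surjective homomorphism of $\kappa$-groups
\[p\colon \SL(V)\times\SL(U)\to Z.\]
All the $E_j$ lie in $\g_0\oplus\g_1$.
Hence a central element of $\SL(V)\times\SL(U)$ lies in $\ker p$ if and only if it acts trivially on $\g_1$.
It follows that the center of $Z$ has order 2 in Case I and order 3 in Case II.
\end{subsec}

\begin{subsec}\label{ss:b1b2}
Let $\Delta_q=\diag(1,\ve_q,\dots,\ve_q^{q-1})$, and let $\Pi_q$ be the matrix of the cyclic permutation of the $q$ basis vectors.
Their commutator is a scalar, namely a primitive $q$-th root of unity.
We define $b_1,b_2\in Z(\kappa)$ as follows:
\[
\begin{array}{lll}
\text{Case I:}  & b_1=p(\ve_8\Delta_4,\ \ve_4\Delta_2), & b_2=p(\ve_8\Pi_4,\ \ve_4\Pi_2);\\[2pt]
\text{Case II:} & b_1=p(\Delta_3,\ \Delta_3),           & b_2=p(\Pi_3,\ \Pi_3^{-1}).
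\end{array}
\]
All these matrices have determinant 1.
In Case I both pairs have fourth power $(-1,1)$, and their commutator is $(\pm\ve_4,-1)$.
These central elements act trivially on $S^2V\otimes U$.
In Case II both pairs have order 3, and their commutator $(\ve_3^{\pm1},\ve_3^{\mp1})$ acts trivially on $V\otimes U$.
We conclude that in both cases $b_0,b_1,b_2$ commute and $b_1^r=b_2^r=1$.
\end{subsec}

\begin{construction}\label{con:L0}
Consider the homomorphisms $\varphi_1,\varphi_2\colon\Gamma_\kappa\to Z(\kappa)$ given by
\[\varphi_1(\gamma)=b_1^{\chi_{r,a}(\gamma)},\qquad \varphi_2(\gamma)=b_2^{\chi_{r,b}(\gamma)}.\]
Their product is a cocycle, and we set $L_0={}_{\varphi_1\varphi_2}\g$.
By \ref{ss:twist}, $b_0$ is an outer $\kappa$-automorphism of $L_0$.

Twisting $\End(V)$ and $\End(U)$ by the images of $\varphi_1\varphi_2$ in $\PGL(V)$ and $\PGL(U)$,
we obtain central simple $\kappa$-algebras $D$ and $D'$, and
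\begin{equation}\label{e:fixed}
L_0^{\,b_0}=\ssl_1(D)\oplus\ssl_1(D').
\end{equation}
Each of $D$ and $D'$ is the symbol algebra $(a,b)$ of the corresponding degree, or its opposite.
Both are division algebras.
Indeed, in degrees 2 and 3 this is our assumption.
In Case I the Brauer class $2[D]=[(a,b)_2]$ is nonzero, so the algebra $D$ of degree 4 has exponent 4.

We denote by $C$ the group of $\kappa$-automorphisms of $L_0$ commuting with $b_0$,
and by $C^+$ its subgroup of inner automorphisms.
We have $C=C^+\cup b_0C^+$ and $C^+\subset Z(\overline\kappa)$.
\end{construction}

\begin{proposition}\label{p:residue}\
\begin{enumerate}
\item[\rm(i)] In Case I, the group $C$ contains no outer involution.
\item[\rm(ii)] In Case I, if $\ell$ is an odd prime and $\ve_\ell\in\kappa$, then $C$ contains no element of order $\ell$.
\item[\rm(iii)] In Case II, the group $C$ contains no inner involution.
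\end{enumerate}
\end{proposition}

\begin{proof}
An element $c\in C^+$ acts on the two ideals in \eqref{e:fixed} by $\kappa$-points of $\PGL_1(D)$ and $\PGL_1(D')$,
that is, by conjugation with some $x\in D^\times$ and $y\in D'^\times$.
If $c^q$ is trivial on $\g_0$, then $x^q,y^q\in\kappa^\times$.
If $x$ and $y$ are scalars, then $c$ is central in $Z$.

We prove (iii).
Let $c\in C^+$ satisfy $c^2=1$.
A division algebra of degree 3 has no quadratic subfield, so $x$ and $y$ are scalars.
Thus $c$ lies in the center of $Z$, which has order 3, and $c=1$.

We prove (ii).
Let $c\in C$ satisfy $c^\ell=1$; then $c\in C^+$.
Since $x^\ell\in\kappa$ and $\ve_\ell\in\kappa$, the degree of the field extension $\kappa(x)/\kappa$ is $1$ or $\ell$.
It divides 4, so $x$ is a scalar, and similarly $y$ is a scalar.
Thus $c$ lies in the center of $Z$, which has order 2, and $c=1$.

We prove (i).
First, let $c\in C^+$ be arbitrary.
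Over $\overline\kappa$ we can write
\[c=p(x/\lambda,\ y/\mu),\qquad\text{where }\lambda^4=\Nrd(x),\quad \mu^2=\Nrd(y).\]
Then $c$ acts on $\g_1=S^2V\otimes U$ as
\begin{equation}\label{e:action}
(\lambda^2\mu)^{-1}\cdot (S^2x\otimes y).
\end{equation}
Since $x$ and $y$ are fixed by the twisted Galois actions on $\End(V)\otimes\overline\kappa$ and $\End(U)\otimes\overline\kappa$,
the operator $S^2x\otimes y$ commutes with the twisted Galois action on $\g_1\otimes\overline\kappa$.
So does $c$.
Hence $\lambda^2\mu\in\kappa^\times$, and therefore
\begin{equation}\label{e:square}
\Nrd(x)\Nrd(y)\in\kappa^{\times2}.
\end{equation}

Now assume that $b_0c$ is an involution.
Then $c^2=b_0^{-2}$ acts trivially on $\g_0$ and as $-1$ on $\g_1$.
In particular, $x^2=x_0$ and $y^2=y_0$ lie in $\kappa^\times$.
Since $D$ is a division algebra of degree 4, the element $x$ is either a scalar or a generator of a quadratic subfield,
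and in both cases $\Nrd(x)=x_0^2$.
By \eqref{e:square}, $\Nrd(y)$ is a square.
If $y$ were not a scalar, then $y_0$ would be a non-square and $\Nrd(y)=-y_0$.
This is impossible because $-1$ is a square in $\kappa$.
Thus $y$ is a scalar and $\Nrd(y)=y_0$.
By \eqref{e:action}, $c^2$ acts on $\g_1$ as the scalar
\[ \frac{x_0^2\,y_0}{\Nrd(x)\Nrd(y)}=1,\]
a contradiction.
\end{proof}

\section{Two forms over a field of Laurent series}\label{s:Laurent}

\begin{construction}\label{con:Lambda}
Set $F=\kappa((t))$.
We regard $\varphi_1$ and $\varphi_2$ as homomorphisms on $\Gamma_F$, and we set
\[\varphi_0(\gamma)=b_0^{\chi_{n,t}(\gamma)},\qquad \varphi=\varphi_0\varphi_1\varphi_2,\qquad \Lambda={}_\varphi\g.\]
We write $\Lambda_{\rm I}$ or $\Lambda_{\rm II}$ when we need to indicate the case.
Since $b_0$ is outer, $b_1$ and $b_2$ are inner, and $t$ is not a square, $\Lambda$ is of type ${}^2\EE_6$.

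Let $F'=\kappa((\tau))$, where $\tau^n=t$.
Then $\Lambda\otimes_FF'=L_0\otimes_\kappa F'$.
An $F'$-automorphism of $L_0\otimes_\kappa F'$ can be written as a Laurent series
$g=\sum_q g_q\tau^q$ with $g_q\in\End_\kappa(L_0)$.
It comes from an $F$-automorphism of $\Lambda$ if and only if
\begin{equation}\label{e:equivariance}
\ve_n^{\,q}\; b_0\,g_q\,b_0^{-1}=g_q\quad\text{for all }q.
\end{equation}
\end{construction}

The next two lemmas express, in our situation, the boundedness of anisotropic groups over complete fields,
which is known from Bruhat--Tits theory.
We give direct proofs.

\begin{lemma}\label{l:nilpotent}
No eigenspace of $b_0$ in $L_0$ contains a nonzero nilpotent element.
\end{lemma}

\begin{proof}
The eigenspaces of $b_0$ form a $\Z/n$-grading of $L_0$.
Let $e\neq0$ be a nilpotent element of degree $j$.
By the Jacobson--Morozov theorem there is an $\ssl_2$-triple $(e,h,f)$ in $L_0$.
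Let $h'$ be the component of $h$ of degree 0, and let $f'$ be the component of $f$ of degree $-j$.
Then $[h',e]=2e$ and $h'=[e,f']$.
By Morozov's lemma \cite[Ch.~VIII, \S11, no.~2]{Bourbaki}, these two relations imply that $(e,h')$ extends to an $\ssl_2$-triple.
Hence all eigenvalues of $\ad h'$ are integers.

Write $h'=(x,y)$ according to \eqref{e:fixed}.
The differences of the eigenvalues of $x$ are eigenvalues of $\ad h'$, and $x$ has trace 0.
So the eigenvalues of $x$ are rational.
An element of a division algebra with an eigenvalue in $\kappa$ is a scalar, whence $x=0$.
Similarly $y=0$.
This contradicts $[h',e]=2e$.
\end{proof}

\begin{lemma}\label{l:reduction}
Every $F$-automorphism $g=\sum g_q\tau^q$ of $\Lambda$ satisfies $g_q=0$ for $q<0$.
The map $g\mapsto g_0$ is a homomorphism $\Aut(\Lambda)(F)\to C$ with torsion-free kernel,
and $g$ is inner if and only if $g_0$ is inner.
\end{lemma}

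\begin{proof}
Let $q$ be the least integer with $g_q\ne0$, and assume that $q<0$.
Choose an eigenvector $w\in L_0$ of $b_0$ with $e:=g_q(w)\neq0$.
By \eqref{e:equivariance}, $e$ is again an eigenvector of $b_0$.
The operators $\ad g(w)$ and $\ad w$ have the same characteristic polynomial, with coefficients in $\kappa$.
Hence all non-leading coefficients of the characteristic polynomial of $\ad(\tau^{-q}g(w))$ are divisible by $\tau$.
Since $\tau^{-q}g(w)\equiv e\pmod\tau$, the element $e$ is nilpotent, contrary to Lemma \ref{l:nilpotent}.

Applying this to $g$ and to $g^{-1}$, we see that $g\in\Aut(L_0)(\kappa[[\tau]])$.
Reduction modulo $\tau$ is a homomorphism, and $g_0$ commutes with $b_0$ by \eqref{e:equivariance}.
The spectrum of $\kappa[[\tau]]$ is connected, so $g$ and $g_0$ lie in the same component of $\Aut(L_0)$.
Finally, if $g=1+g_q\tau^q+\cdots$ with $q>0$ and $g_q\ne0$, then $g^N=1+Ng_q\tau^q+\cdots\neq1$ for all $N\ge1$.
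\end{proof}

\begin{corollary}[from Proposition \ref{p:residue} and Lemma \ref{l:reduction}]\label{c:local}\
\begin{enumerate}
\item[\rm(i)] $\Lambda_{\rm I}$ has no outer $F$-automorphism of order $2$.
\item[\rm(ii)] If $\ell$ is an odd prime and $\ve_\ell\in\kappa$, then $\Lambda_{\rm I}$ has no $F$-automorphism of order $\ell$.
\item[\rm(iii)] $\Lambda_{\rm II}$ has no inner $F$-automorphism of order $2$.\qed
\end{enumerate}
\end{corollary}

\section{Approximation of forms with an outer automorphism}\label{s:approx}

\begin{proposition}\label{p:M}
Let $F=\kappa((t))$ and $\Lambda$ be as in Construction \ref{con:Lambda}, in either of the two cases.
There exist an $F$-subgroup $M\subset A_F$ of multiplicative type
and a nonempty subset $\Omega\subset X(F)$, open in the $t$-adic topology, such that:
\begin{enumerate}
\item[\rm(i)] $M$ splits over a cyclic extension of $F$;
\item[\rm(ii)] the class of $\Lambda$ lies in the image of $H^1(F,M)\to H^1(F,A)$;
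\item[\rm(iii)] for every $\theta\in\Omega$, the centralizer of $\theta$ in $A_F$ is conjugate to $M$ by an element of $A^\circ(F)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S\subset Z$ be the image under $p$ of the diagonal torus of $\SL(V)\times\SL(U)$.
It is a split maximal torus of $Z$.
The element $b_0^2$ lies in the center of $Z$, hence in $S$.
Therefore
\[H=S\cup Sb_0\]
is a diagonalizable $\kappa$-subgroup of $A$, and $\g^H=\g_0^S=\Lie H$.
By \ref{ss:b1b2}, $H$ contains $b_0$ and $b_1$, and it is normalized by $b_2$.

The matrices defining $b_2$ are diagonalizable over $\kappa$, so $b_2$ lies in a split $\kappa$-torus $S'\subset Z$.
The homomorphism $\varphi_2$ factors through the Galois group of the cyclic extension $F_2=F(b^{1/r})$.
By Hilbert's Theorem 90 there is $u\in S'(F_2)$ with
\[\varphi_2(\gamma)=u^{-1}\gamma(u)\quad\text{for all }\gamma\in\Gamma_F.\]
Set $M=uHu^{-1}$.
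Since $\varphi_2(\gamma)$ normalizes $H$, the group $M$ is defined over $F$, and it splits over $F_2$.
This gives (i).
The cocycle $\varphi$ is cohomologous to the cocycle
\[\gamma\ \longmapsto\ u\,\varphi(\gamma)\,\gamma(u)^{-1}=u\,\varphi_0(\gamma)\varphi_1(\gamma)\,u^{-1},\]
which takes values in $M$.
This gives (ii).

Set $M^-=M\cap X$.
This is a torsor under the torus $M^\circ$.
It contains the point $ub_0u^{-1}$, which is defined over $F$ because $b_0$ commutes with $b_2$.
Tori are unirational, so $M^-(F)$ is Zariski-dense in $M^-$.
Since $M^-$ generates $M$, no nontrivial character of $M_{\overline F}$ is identically 1 on $M^-$.
Hence the subset
\[M^-_{\rm reg}=\{d\in M^-\ |\ \g^d=\g^M=\Lie M\}\]
is open and dense, and it has an $F$-point.
By Lemma \ref{l:connected}, the centralizer in $A$ of any $d\in M^-_{\rm reg}$ is $M^\circ\cup M^\circ d=M$.

Consider the morphism
\[\psi\colon A^\circ\times M^-_{\rm reg}\to X,\qquad (g,d)\mapsto gdg^{-1}.\]
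After translation to the identity, the image of its differential at $(1,d)$ is $(d^{-1}-1)\g+\g^d$.
This is all of $\g$, because $d$ is semisimple.
By equivariance $\psi$ is smooth.
Since $F$ is complete, the set $\Omega=\psi\big(A^\circ(F)\times M^-_{\rm reg}(F)\big)$ is open in $X(F)$.
It is nonempty and satisfies (iii).
\end{proof}

The following lemma is a form of the Grunwald--Wang theorem; compare Sansuc \cite[Section 1]{Sansuc}.
The argument is that of Colliot-Th\'el\`ene and Sansuc \cite{CTS}.

\begin{lemma}[well-known]\label{l:GW}
Let $K_1$ and $K_2$ be the completions of a field $k$ at two inequivalent discrete valuations.
Let $M$ be a $k$-group of multiplicative type such that for $i=1,2$ the group $M_{K_i}$ splits over a cyclic extension of $K_i$.
Then the map
\[H^1(k,M)\to H^1(K_1,M)\times H^1(K_2,M)\]
is surjective.
\end{lemma}

\begin{proof}
Let $k'/k$ be the minimal Galois extension splitting $M$.
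By assumption its decomposition groups at the two valuations are cyclic.
By \cite[Lemma 0.6]{CTS} there is an exact sequence
\[1\to M\to T\to P\to1,\]
where $T$ is a flasque torus, $P$ is a quasi-trivial torus, and both split over $k'$.
By a theorem of Endo and Miyata \cite{EM},
a flasque torus split by a cyclic extension is a direct factor of a quasi-trivial torus.
Hence $H^1(K_i,T)=0$, and the connecting homomorphism $P(K_i)\to H^1(K_i,M)$ is surjective.
Its kernel is the image of $T(K_i)$, which is open because $T\to P$ is smooth.
Since $P$ is an open subvariety of an affine space, $P(k)$ is dense in $P(K_1)\times P(K_2)$.
The lemma follows.
\end{proof}

\begin{subsec}\label{ss:two}
Let $k$ be a field with two inequivalent suitable valuations.
We denote the completions by $K_1,K_2$ and the residue fields by $\kappa_1,\kappa_2$.
Since $\kappa_i$ has characteristic 0, we may identify $K_i$ with $\kappa_i((t))$.
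Let $\Lambda_1$ be the form $\Lambda_{\rm I}$ over $K_1$, and let $\Lambda_2$ be the form $\Lambda_{\rm II}$ over $K_2$.
\end{subsec}

\begin{theorem}\label{t:approx}
In the situation of \ref{ss:two}, there exists a $k$-form $L$ of $\g$ that has an outer $k$-automorphism
and satisfies $L\otimes_kK_i\simeq\Lambda_i$ for $i=1,2$.
\end{theorem}

\begin{proof}
Let $M_i$ and $\Omega_i$ be given by Proposition \ref{p:M} for $\Lambda_i$.
The variety $X$ is isomorphic to the split group $A^\circ$, so it is smooth and $k$-rational.
Hence $X(k)$ is dense in $X(K_1)\times X(K_2)$, and we can choose $\theta\in X(k)$ lying in both $\Omega_1$ and $\Omega_2$.

Let $M$ be the centralizer of $\theta$ in $A_k$.
By Proposition \ref{p:M}(iii), $M_{K_i}$ is conjugate to $M_i$ by an element of $A^\circ(K_i)$.
It follows that $M$ is of multiplicative type and satisfies the hypothesis of Lemma \ref{l:GW}.
It also follows that the class of $\Lambda_i$ comes from some $\xi_i\in H^1(K_i,M)$.
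By Lemma \ref{l:GW} there is a cocycle $\xi\colon\Gamma_k\to M(\overline k)$ whose class restricts to $\xi_1$ and $\xi_2$.
Set $L={}_\xi\g$.
Then $L\otimes_kK_i\simeq\Lambda_i$.
The element $\theta\in X(k)$ commutes with all values of $\xi$,
so by \ref{ss:twist} it induces an outer $k$-automorphism of $L$.
\end{proof}

\section{Forms without outer automorphisms of finite order}\label{s:proofs}

\begin{subsec}{\em Proof of Theorem \ref{t:main}.}
Let $L$ be as in Theorem \ref{t:approx}, and let $G$ be the adjoint or simply connected $k$-group with Lie algebra $L$.
It is of type ${}^2\EE_6$, because $\Lambda_1$ is, and it satisfies (i).
The group $\Aut(L)(k)$ embeds into $\Aut(\Lambda_1)(K_1)$ and into $\Aut(\Lambda_2)(K_2)$,
and these embeddings preserve the property of being inner or outer.

Assume that $L$ has an outer $k$-automorphism $\theta$ of finite order.
This order is even, so some power of $\theta$ is an involution.
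By Corollary \ref{c:local}(i) that involution is not outer, and by Corollary \ref{c:local}(iii) it is not inner.
This contradiction proves (ii).

The same argument shows that $\Aut(L)(k)$ contains no involution at all.
If $k$ contains all roots of unity, then so does $\kappa_1$,
and by Corollary \ref{c:local}(ii) the group $\Aut(L)(k)$ contains no element of odd prime order either.
Thus it is torsion-free.\qed
\end{subsec}

\begin{subsec}{\em Proof of Theorem \ref{t:values}(ii).}
The value $\infty$ is attained by Theorem \ref{t:main}.
Fix a suitable valuation of $k$, with residue field $\kappa$ and uniformizer $t\in k$.
The value 2 is attained by the quasi-split group associated with $k(\sqrt t\,)$; see Example \ref{ex:qs}.

Let $\tilde a,\tilde b\in k$ be units lifting $a,b\in\kappa^\times$.
The elements $b_0,b_1,b_2$ of Case I are defined over $\Q(\ve_8)\subset k$.
Let $L$ be the twist of $\g$ by the cocycle
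\[\gamma\ \longmapsto\ b_0^{\chi_{4,t}(\gamma)}\ b_1^{\chi_{4,\tilde a}(\gamma)}\ b_2^{\chi_{4,\tilde b}(\gamma)}
\qquad(\gamma\in\Gamma_k).\]
Then $b_0$ induces an outer $k$-automorphism of $L$ of order 4.
In the completion $\kappa((t))$, the elements $\tilde a/a$ and $\tilde b/b$ are fourth powers,
so $L\otimes_k\kappa((t))\simeq\Lambda_{\rm I}$.
Hence $L$ is of type ${}^2\EE_6$, and by Corollary \ref{c:local}(i) it has no outer involution.
Thus the value 4 is attained.\qed
\end{subsec}

\begin{lemma}\label{l:suitable}
Let $k_0$ and $d_0$ be as in Corollary \ref{c:fg}.
Let $\kappa$ be a finitely generated extension of $k_0$ of transcendence degree at least $d_0-1$, containing $\ve_{24}$.
Then $\kappa$ is suitable.
\end{lemma}

\begin{proof}
Let $R$ be the local ring at a closed point of a smooth $k_0(\ve_{24})$-variety with function field $\kappa$.
Let $E$ be the residue field of $R$.

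Assume that $k_0$ is $\Q$ or $\Q_p$.
Then $E$ is a number field or a $p$-adic field containing $\ve_6$.
By the nondegeneracy of the Hilbert symbol,
there are $\bar a,\bar b\in E^\times$ whose sixth power Hilbert symbol at some non-archimedean place has order 6.
Let $a,b\in R^\times$ be lifts.
The Azumaya $R$-algebras $(a,b)_2$ and $(a,b)_3$ have nonzero classes in $\Br(E)$, hence in $\Br(R)$.
Since $R$ is regular, $\Br(R)$ embeds into $\Br(\kappa)$.

Assume that $k_0=\C$.
Then $\dim R\ge2$, and we take for $a,b$ two members of a regular system of parameters.
For $\ell=2,3$, the residue of $(a,b)_\ell$ along the divisor $b=0$ is the class of $a^{\pm1}$.
It is nontrivial, because $a$ has a simple zero on this divisor.

In both cases the algebras $(a,b)_2$ and $(a,b)_3$ over $\kappa$ are non-split of prime degree, so they are division algebras.
\end{proof}

\begin{subsec}{\em Proof of Corollary \ref{c:fg}(i).}
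Write $k$ as a finite extension of $k_1(t)$, where $k_1/k_0$ is purely transcendental of degree $d-1$.
The extension $k_1(\ve_{24})/k_1$ has infinitely many primitive elements.
Their minimal polynomials define infinitely many discrete valuations of $k_1(t)$ with residue field $k_1(\ve_{24})$.
By Lemma \ref{l:suitable}, all extensions of these valuations to $k$ are suitable.
Now we apply Theorem \ref{t:main}.\qed
\end{subsec}

\section{Number fields and fields of cohomological dimension at most two}\label{s:small}

Finite extensions of $\Q_p$ and extensions of $\C$ of transcendence degree at most 2 have cohomological dimension at most 2.
Therefore Corollary \ref{c:fg}(ii) follows from the next proposition, for which we claim no novelty.

\begin{proposition}\label{p:small}
Let $k$ be a number field or a field of cohomological dimension at most $2$.
If a $k$-group $G$ of type $\EE_6$ has an outer $k$-automorphism, then it has one of order $2$.
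\end{proposition}

\begin{proof}
Let $G^q$ be the simply connected quasi-split inner form of $G$, and let $N$ be its center.
An outer automorphism acts as $-1$ on the group $H^2(k,N)$, which is killed by 3, and it fixes the Tits class of $G$.
So the Tits class is trivial, and $\Lie G$ is the twist of $\Lie G^q$ by a class $\xi\in H^1(k,G^q)$.
The involution $\vt$ of $G^q$ is defined over $k$, and its fixed subgroup $J$ is of type $\FF_4$.
It suffices to show that $\xi$ comes from $H^1(k,J)$, since then $\vt$ induces an outer involution of the twisted group.

If $k$ has cohomological dimension at most 2, then $H^1(k,G^q)=1$ by Gille \cite{Gille} and Chernousov \cite{Chernousov},
and we are done.

Let $k$ be a number field, and let $v$ be a real place.
Each of the five real forms of $\g$ has an involution with fixed algebra of type $\FF_4$; see the tables of Berger \cite{Berger}.
These involutions form one geometric conjugacy class, so the twisted variety ${}_\xi(G^q/JN)$ has a $k_v$-point.
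The morphism ${}_\xi(G^q/J)\to{}_\xi(G^q/JN)$ is finite \'etale of degree 3, hence ${}_\xi(G^q/J)$ has a $k_v$-point as well.
This means that $\xi_v$ comes from some $\eta_v\in H^1(k_v,J)$; see Serre \cite[I.5.4]{Serre}.

For a simply connected semisimple $k$-group, the map from $H^1(k,\,\cdot\,)$ to the product of the sets $H^1(k_v,\,\cdot\,)$
over the real places is bijective; see Platonov and Rapinchuk \cite[Theorem 6.6]{PR}.
Applying this to $J$, we find $\eta\in H^1(k,J)$ with localizations $\eta_v$.
Applying it to $G^q$, we see that the image of $\eta$ is $\xi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alekseevskii}
A.\,V. Alekseevskii,
{\em Finite commutative Jordan subgroups of complex simple Lie groups},
Funct. Anal. Appl. {\bf 8} (1974), 277--279.

\bibitem{Berger}
M. Berger,
{\em Les espaces sym\'etriques noncompacts},
Ann. Sci. \'Ecole Norm. Sup. (3) {\bf 74} (1957), 85--177.

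\bibitem{Bourbaki}
N. Bourbaki,
{\em Groupes et alg\`ebres de Lie, Chapitres 7 et 8},
Hermann, Paris, 1975.

\bibitem{Chernousov}
V. Chernousov,
{\em The kernel of the Rost invariant, Serre's conjecture II and the Hasse principle for quasi-split groups ${}^{3,6}D_4$, $E_6$, $E_7$},
Math. Ann. {\bf 326} (2003), 297--330.

\bibitem{CTS}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc,
{\em Principal homogeneous spaces under flasque tori: applications},
J. Algebra {\bf 106} (1987), 148--205.

\bibitem{DV}
C. Draper and A. Viruel,
{\em Fine gradings on $\mathfrak e_6$},
Publ. Mat. {\bf 60} (2016), 113--170.

\bibitem{EM}
S. Endo and T. Miyata,
{\em On a classification of the function fields of algebraic tori},
Nagoya Math. J. {\bf 56} (1975), 85--104.

\bibitem{Garibaldi}
S. Garibaldi,
{\em Outer automorphisms of algebraic groups and determining groups by their maximal tori},
Michigan Math. J. {\bf 61} (2012), 227--237.

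\bibitem{GP}
S. Garibaldi and H.\,P. Petersson,
{\em Outer automorphisms of algebraic groups and a Skolem--Noether theorem for Albert algebras},
Doc. Math. {\bf 21} (2016), 917--954.

\bibitem{Gille}
P. Gille,
{\em Cohomologie galoisienne des groupes quasi-d\'eploy\'es sur des corps de dimension cohomologique $\le 2$},
Compositio Math. {\bf 125} (2001), 283--325.

\bibitem{GiP}
P. Gille and A. Pianzola,
{\em Torsors, reductive group schemes and extended affine Lie algebras},
Mem. Amer. Math. Soc. {\bf 226} (2013), no. 1063.

\bibitem{Kac}
V.\,G. Kac,
{\em Infinite-dimensional Lie algebras},
3rd ed., Cambridge University Press, Cambridge, 1990.

\bibitem{KT}
M.-A. Knus and J.-P. Tignol,
{\em Triality and algebraic groups of type ${}^3D_4$},
Doc. Math., Extra Volume: Alexander S. Merkurjev's Sixtieth Birthday (2015), 387--405.

\bibitem{PR}
V. Platonov and A. Rapinchuk,
{\em Algebraic groups and number theory},
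Academic Press, Boston, 1994.

\bibitem{QMT}
A. Qu\'eguiner-Mathieu and J.-P. Tignol,
{\em Outer automorphisms of classical algebraic groups},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 51} (2018), 113--141.

\bibitem{RY}
Z. Reichstein and B. Youssin,
{\em Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties},
with an appendix by J. Koll\'ar and E. Szab\'o,
Canad. J. Math. {\bf 52} (2000), 1018--1056.

\bibitem{Sansuc}
J.-J. Sansuc,
{\em Groupe de Brauer et arithm\'etique des groupes alg\'ebriques lin\'eaires sur un corps de nombres},
J. Reine Angew. Math. {\bf 327} (1981), 12--80.

\bibitem{Serre}
J.-P. Serre,
{\em Galois cohomology},
Springer-Verlag, Berlin, 1997.

\bibitem{Steinberg}
R. Steinberg,
{\em Endomorphisms of linear algebraic groups},
Mem. Amer. Math. Soc. {\bf 80} (1968).

\end{thebibliography}

\end{document}
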